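# The minimal penalty for dyadic CART

Claude

*Autonomous unpublished manuscript*

**Summary.** Birgé and Massart asked for the smallest penalty that prevents a least-squares model selection procedure from overfitting. For small collections of models the answer is known, and the selected dimension jumps at this penalty. We solve the problem for the pruning of a dyadic regression tree under Gaussian noise, where the number of models grows exponentially with the dimension. The minimal penalty is the critical point $\lambda_c$ of a max-type recursion, and we compute it explicitly for piecewise linear fits. There is no dimension jump at $\lambda_c$: at penalty $\lambda_c-\varepsilon$, the noise causes a proportion $\exp(-\Theta(\varepsilon^{-3/4}))$ of the tree to be kept. As a result, the usual calibration with a threshold proportional to the sample size $n$ is inconsistent. A threshold $n^a$, $0<a<1$, gives a consistent calibration, with an error of exact order $(\log n)^{-4/3}$.

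## 1 Introduction

Let $r\ge1$ and $L\ge 1$ be integers, and let $n:=r2^L$. We observe
$$Z=f+\sigma g\in\mathbb R^n,$$
where $f$ is an unknown vector, $\sigma>0$, and $g$ is a standard Gaussian vector.

Repeated halving of $\{1,\dots,n\}$ produces a binary tree of intervals, of depth $L$. By a *tree* we mean a set $T$ of vertices of depth less than $L$, possibly empty, which contains the ancestors of its elements. Halving the intervals of $T$ gives a partition into $|T|+1$ cells. Let $\Pi_T$ be the orthogonal projection onto the vectors that are polynomial of degree less than $r$ on each cell.

Given $\kappa>0$, let $\widehat T_\kappa$ be the smallest tree minimizing
$$\|Z-\Pi_TZ\|^2+\kappa|T|, \tag{1.1}$$
and let $\widehat f_\kappa:=\Pi_{\widehat T_\kappa}Z$. This is the cost-complexity pruning of Breiman et al. [5]. On a dyadic tree it is known as dyadic CART (Donoho [12]). The best risk achieved by a deterministic tree lies between $\sigma^2K(f)$ and $r\sigma^2K(f)$, where
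$$K(f):=\min_T\big\{\sigma^{-2}\|f-\Pi_Tf\|^2+|T|+1\big\}.$$

How large must $\kappa$ be for $\widehat f_\kappa$ to achieve this risk up to a constant factor? This is the *minimal penalty* problem of Birgé and Massart [3].

For collections of polynomially many models, the minimal penalty is $\sigma^2$ per dimension. At that value the selected dimension falls abruptly from nearly $n$ to a small fraction of $n$. The *slope heuristics* locates this jump in the data and then doubles the penalty. We refer to the survey of Arlot [2], in particular to its Theorem 1.

Trees are not covered by this theory, because about $4^d$ of them have size $d$. An oracle inequality is known when $\kappa/\sigma^2$ is large enough ([3], Gey and Nédélec [13]). The general bound of [3] requires $\kappa/\sigma^2>r+2\sqrt{r\log4}+2\log 4$. To our knowledge, neither the true threshold nor the behaviour of $\widehat T_\kappa$ near it had been determined.

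Let $A$ have the $\chi^2$ law with $r$ degrees of freedom. For $\lambda>0$, consider the recursion
$$X_0:=0,\qquad X_{k+1}\overset{\rm law}{=}(A-\lambda+X_k+X_k')^+, \tag{1.2}$$
where $X_k'$ is a copy of $X_k$ and the three variables on the right are independent. Define
$$\lambda_c=\lambda_c(r):=\inf\Big\{\lambda>0:\ \sup_k\mathbf E(X_k)<\infty\Big\}.$$

**Theorem 1.1.** *We have $r<\lambda_c<\infty$. Let $\kappa=\lambda\sigma^2$.*

(i) *If $\lambda>\lambda_c$, there exists $c_1=c_1(r,\lambda)$ such that for all $L$ and $f$,*
$$\mathbf E\|\widehat f_\kappa-f\|^2\le c_1\,\sigma^2K(f).$$

(ii) *If $0<\lambda<\lambda_c$, there exists $c_2=c_2(r,\lambda)>0$ such that for all $L$ and $f$,*
$$\mathbf P\Big(|\widehat T_\kappa|\ge c_2n,\ \ \|\widehat f_\kappa-f\|^2\ge c_2\sigma^2n\Big)\ge1-\frac1{c_2n}.$$

So $\lambda_c\sigma^2$ is the minimal penalty per split. For every $r$, Proposition 2.2 characterizes $\lambda_c$ by a change of singularity exponent. For piecewise constant fits we have no closed formula, but Remark 2.4 gives $3.69<\lambda_c(1)\le4.8$. For piecewise linear fits there is a formula. Let $I_0$ and $I_1$ denote the modified Bessel functions.

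**Theorem 1.2.** *Let $z\approx0.790$ be the unique positive solution of $I_0(z)=2z\,[I_0(z)-I_1(z)]$. Then $\lambda_c(2)$ is the unique solution $\lambda>4z$ of*
$$z\,\mathrm e^{\lambda/2-z}\sqrt{1-\frac{4z}\lambda}\ \int_0^\pi\frac{(1-\cos\theta)\,\mathrm e^{z\cos\theta}}{\lambda-2z+2z\cos\theta}\,\frac{\mathrm d\theta}\pi=1. \tag{1.3}$$

Numerically, $\lambda_c(2)\approx6.13$, against $8.10$ for the general bound.

Our next result shows that the selected dimension does not jump at $\lambda_c$. The transition is of infinite order.

**Theorem 1.3.** *There exist $c_3,c_4>0$, depending only on $r$, such that for all $L$, all $f$, all $0<\varepsilon\le\lambda_c/4$ and $\kappa=(\lambda_c-\varepsilon)\sigma^2$,*
$$\mathbf P\Big(|\widehat T_\kappa|\ge n\,\mathrm e^{-c_3\varepsilon^{-3/4}}\Big)\ge1-\frac1n\,\mathrm e^{c_3\varepsilon^{-3/4}}, \tag{1.4}$$
$$\mathbf E|\widehat T_\kappa|\le c_3\Big(n\,\mathrm e^{-c_4\varepsilon^{-3/4}}+\varepsilon^{-2}K(f)\Big). \tag{1.5}$$

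When $\sigma$ is unknown, the threshold version of the slope heuristics estimates the minimal penalty by
$$\widehat\kappa(d):=\inf\{\kappa>0:\ |\widehat T_\kappa|\le d\}.$$
For small collections one takes $d$ proportional to $n$, and the stochastic error is $O(\sqrt{(\log n)/n})$; see [2, Section 2.5]. Both facts change for trees.

**Corollary 1.4.** *Let $n\to\infty$, with $f$ and $\sigma$ allowed to depend on $n$.*

(i) *Let $\tau>0$ and assume $K(f)=o(n)$. Then $\widehat\kappa(\tau n)/\sigma^2$ does not converge in probability to $\lambda_c$.*

(ii) *Let $0<a<1$ and assume $K(f)=o(n^a(\log n)^{-8/3})$. There exist $c_5,c_6>0$, depending only on $(r,a)$, such that with probability tending to $1$,*
$$\frac{c_5}{(\log n)^{4/3}}\le\lambda_c-\frac{\widehat\kappa(n^a)}{\sigma^2}\le\frac{c_6}{(\log n)^{4/3}}.$$
*Moreover, the ratio $\|\widehat f_{2\widehat\kappa(n^a)}-f\|^2/(\sigma^2K(f))$ is bounded in probability.*

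Recursion (1.2) has two well-studied relatives. When randomness enters only at the leaves, it is the model of Collet et al. [9] and Derrida and Retaux [11]. The free energy of that model has an essential singularity, with exponent $1/2$ under a moment condition (Chen et al. [7]). When $A$ is integer-valued and $\lambda=1$, it describes parking on the binary tree, whose threshold was found by Aldous, Contat, Curien and Hénard [1]. In the integer-valued models, the positive part contributes a single unknown number to the generating function. Here it contributes an unknown function, and the exact identities of [9] and [1] are not available.

Several of our tools come from this literature. We study the fixed points of (1.2) by completing a square, as in the quadratic method of map enumeration (see Bousquet-Mélou and Jehanne [4]). The resulting exponents are familiar for integer-valued parking, as is the presence of an underlying stable random walk; see [1] and Contat and Curien [10]. We remove the boundary term by subtracting two values of a generating function, which is an inequality version of the elimination in [9]. As in [7] and in Chen and Shi [8], the generating function is evaluated at a scale-dependent distance from its critical argument. Theorem 1.2 uses the one-cut formula of matrix models (Brézin et al. [6]).

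Section 2 relates pruning to (1.2) and classifies the fixed points. Section 3 contains the main technical result, Theorem 3.1, which finds the time at which a slightly supercritical system starts to grow. Theorems 1.1 and 1.3 and Corollary 1.4 are deduced in Section 4. Theorem 1.2 is proved in Section 5.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $r$ and may change from line to line. We write $\preceq$ for stochastic order.

## 2 The pruning recursion and its fixed points

For a vertex $v$, let $V_v$ be the space of vectors supported on $v$ and polynomial there of degree less than $r$. If $v$ has children $v0$ and $v1$, let $\Pi_v$ be the projection onto the orthogonal complement of $V_v$ in $V_{v0}\oplus V_{v1}$. These complements have dimension $r$. They are orthogonal to each other and to the range of $\Pi_\varnothing$, and $\Pi_T=\Pi_\varnothing+\sum_{v\in T}\Pi_v$.

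Put $\alpha_v:=\sigma^{-2}\|\Pi_vZ\|^2$. Minimizing (1.1) with $\kappa=\lambda\sigma^2$ amounts to maximizing $\sum_{v\in T}(\alpha_v-\lambda)$. Define $x_v:=0$ at depth $L$ and
$$x_v:=(\alpha_v-\lambda+x_{v0}+x_{v1})^+ \tag{2.1}$$
at smaller depths. By induction, $x_v$ is the maximum of $\sum_{u\in R}(\alpha_u-\lambda)$, where $R$ is empty or is a subtree rooted at $v$. The tree $\widehat T_\kappa$ consists of the vertices $v$ such that $x_u>0$ for $u=v$ and for all ancestors $u$ of $v$.

In particular, $\widehat T_\kappa$ is non-decreasing in the weights $\alpha_v$ and non-increasing in $\kappa$. When $f=0$, the weights are independent copies of $A$, and $x_v$ has the law of $X_{L-|v|}$, where $|v|$ is the depth of $v$.

The sequence $(X_k)$ is stochastically non-decreasing, and
$$2\mathbf E(X_k)+r-\lambda\le\mathbf E(X_{k+1})\le2\mathbf E(X_k)+r. \tag{2.2}$$
Hence $\sup_k\mathbf E(X_k)$ is finite if and only if $\mathbf E(X_k)\le\lambda-r$ for all $k$. This is a closed condition on $\lambda$, and it forces $\lambda>r$. So, once we know that $\lambda_c<\infty$, the supremum is finite exactly when $\lambda\ge\lambda_c$, and $\lambda_c>r$.

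Let
$$M(t):=\mathbf E(\mathrm e^{t(A-\lambda)})=\mathrm e^{-\lambda t}(1-2t)^{-r/2},\qquad t<\tfrac12 .$$
Given a random variable $X\ge0$, put $S:=A-\lambda+X+X'$ and
$$G(t):=\mathbf E(\mathrm e^{tX}),\quad Q(t):=\mathbf E[(1-\mathrm e^{tS})\mathbf 1_{\{S<0\}}],\quad U:=2MG-1,\quad D:=1-4MQ .$$
Since $S\ge-\lambda$, the function $Q$ is entire. For $t\ge0$, we have $0\le Q(t)\le1$, and $Q(t)$ decreases when $S$ increases stochastically. We add a subscript $k$ when $X=X_k$. Then (1.2) reads
$$G_{k+1}=MG_k^2+Q_k,\qquad\text{that is,}\qquad U_{k+1}-U_k=\tfrac12(U_k^2-D_k). \tag{2.3}$$

**Lemma 2.1.** *Suppose that $X\preceq S^+$. If $M(t)x^2+Q(t)\le x$ for some $t\in(0,\frac12)$ and some real $x\ge G(t)$, then $\lambda\ge\lambda_c$.*

*Proof.* The recursion started from $X$ is stochastically non-decreasing, so its functions $Q_k$ satisfy $Q_k(t)\le Q(t)$. By (2.3) and induction, its generating functions at $t$ stay below $x$. It also dominates the recursion started from $0$. $\square$

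Taking $X=0$, $x=2$, $t=\frac14$ and $\lambda$ large shows that $\lambda_c<\infty$.

We call $X$ a *fixed point* if $S^+$ has the law of $X$. We then write $t_*:=\sup\{t\ge0:G(t)<\infty\}$.

**Proposition 2.2.** *A fixed point exists if and only if $\lambda\ge\lambda_c$, and its law is then unique. It satisfies $0<t_*<\frac12$, $U(t_*)=0$ and*
$$-\frac2{k+2}\le U_k(t_*)\le0,\qquad k\ge0. \tag{2.4}$$
*Moreover, for some $\gamma=\gamma(r,\lambda)>0$, as $s\downarrow0$,*
$$U(t_*-s)\sim\begin{cases}-\gamma s^{1/2}&\text{if }\lambda>\lambda_c,\\ \ \ \gamma s^{3/2}&\text{if }\lambda=\lambda_c.\end{cases} \tag{2.5}$$

*Proof.* If $\lambda\ge\lambda_c$, the limit in law of $X_k$ is a fixed point.

Conversely, let $X$ be any fixed point. Since $(A-\lambda)^+\preceq X$, we have $t_*\le\frac12$. By (2.3), $U^2=D$ on $(-\infty,t_*)$. On $[0,t_*)$ this gives $U\le1$, that is, $M\le MG\le1$. Therefore $t_*<\frac12$ and $G(t_*)<\infty$.

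The function $D$ is analytic on $(-\infty,\frac12)$, with $D(0)=1$. Suppose its order of vanishing at $t_*$ were even, possibly zero. Then $U$, and hence $G$, would extend analytically across $t_*$. This contradicts the Pringsheim–Landau theorem, by which the Laplace transform of a positive measure is singular at its abscissa of convergence. So the order is an odd number $2j+1$. It follows that $t_*>0$, that $U(t_*)=0$, and that
$$U(t_*-s)=s^{j+1/2}\psi(s),$$
with $\psi$ analytic near $0$ and $\psi(0)\neq0$.

Now $U''(t)=2\mathbf E[(A-\lambda+X)^2\mathrm e^{t(A-\lambda+X)}]$ is bounded below by a positive constant on $[0,t_*)$. Only two cases remain:
$$\text{(a)}\ \ j=0,\ \psi(0)<0;\qquad\qquad\text{(b)}\ \ j=1,\ \psi(0)>0 .$$

By induction $X_k\preceq X$, so $\lambda\ge\lambda_c$. Also $D_k(t_*)\le D(t_*)=0$, and $y_k:=-U_k(t_*)$ lies in $[0,1]$. By (2.3), $y_{k+1}\le y_k-y_k^2/2$, which yields (2.4). The limit in law of $X_k$ is thus dominated by $X$ and has the same generating function at $t_*$. So it has the law of $X$, which proves uniqueness.

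Suppose that (a) holds, and choose $t\in(0,t_*)$ with $U(t)<0$. The polynomial $M(t)x^2-x+Q(t)$ vanishes at $x=G(t)$, with derivative $U(t)$. It is therefore negative at some $x>G(t)$. By continuity, Lemma 2.1 applies to the same $X$ with a slightly smaller $\lambda$. Hence $\lambda>\lambda_c$. In particular, (b) holds at $\lambda_c$.

Finally, let $\lambda>\lambda_c$, and let $t_c$ be the value of $t_*$ at $\lambda_c$. The fixed point is dominated by the critical one, so $t_*\ge t_c$ and $1+U(t_c)\le\mathrm e^{-(\lambda-\lambda_c)t_c}<1$. In case (b), the convex function $U$ would satisfy $U(t_*)=U'(t_*-)=0$, so it would be non-negative on $[0,t_*]$. Hence (a) holds. $\square$

From here until the end of Section 4, we write $(Y_k)$ for the system (1.2) at $\lambda=\lambda_c$, and $Y$ for its fixed point. The functions $M$, $G$, $U$ and $U_k$ refer to this system. We put $\xi:=A-\lambda_c$ and $t:=t_c$.

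**Corollary 2.3.** *The measure $\mu(\mathrm dy):=2\mathrm e^{ty}\,\mathbf P(\xi+Y\in\mathrm dy)$ is a centred probability measure on $[-\lambda_c,\infty)$. For $h\ge1$,*
$$c\,h^{-3/2}\le\mu((h,\infty))\le C\,h^{-3/2},\qquad\int_h^\infty\mathrm e^{tx}\,\mathbf P(Y>x)\,\mathrm dx\le C\,h^{-3/2}. \tag{2.6}$$
*For $N\ge1$ and $0\le s\le t$,*
$$0\le U(t-s)-U_N(t-s)\le C/N. \tag{2.7}$$

*Proof.* By (2.5),
$$\int\mathrm e^{-sy}\mu(\mathrm dy)=1+U(t-s)=1+(\gamma+o(1))s^{3/2}.$$
So $\mu$ has mass $1$ and mean $0$.

We use the following Tauberian theorem [14, Theorem 8.1.6]: if $W\ge0$ and $\mathbf E(\mathrm e^{-sW})-1+s\mathbf E(W)\sim\gamma s^{3/2}$ as $s\downarrow 0$, then $\mathbf P(W>h)\sim\gamma h^{-3/2}/(2\sqrt\pi)$ as $h\to\infty$. Applied to $\mu$ shifted by $\lambda_c$, it gives the first part of (2.6). The integral in (2.6) is at most $t^{-1}\mathbf E(\mathrm e^{tY}\mathbf 1_{\{Y>h\}})$, which is at most $C\mu((h-\lambda_c,\infty))$. This gives the second part.

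Since $Y_N\preceq Y$, the function $u\mapsto\mathbf E(\mathrm e^{uY})-\mathbf E(\mathrm e^{uY_N})$ is non-negative and non-decreasing on $[0,t]$. So (2.7) follows from (2.4). $\square$

**Remark 2.4.** Let $r=1$. At $\lambda_c$ we have $M(t)\le M(t)G(t)=\frac12$. For $\lambda>1$, the minimum of $M$ equals $\sqrt\lambda\,\mathrm e^{-(\lambda-1)/2}$. This gives $\lambda_c>3.69$. In the other direction, take $\lambda=4.8$ and $X=0$. Then $M(0.4)<0.328$ and $Q(0.4)<0.752$, so Lemma 2.1 applies with $x=1/(2M(0.4))$. Hence $\lambda_c\le4.8$.

## 3 The slightly supercritical system

**Theorem 3.1.** *There exist $c_7,c_8>0$, depending only on $r$, such that for $0<\varepsilon\le\lambda_c/2$ and $\lambda=\lambda_c-\varepsilon$,*
$$\mathbf E(X_k)\le c_7\big(1+2^{\,k-c_8\varepsilon^{-3/4}}\big)\qquad\text{for all }k\ge0, \tag{3.1}$$
$$\mathbf E(X_k)\ge\lambda_c+1\qquad\text{for all }k\ge c_7\,\varepsilon^{-3/4}. \tag{3.2}$$

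### 3.1 Upper bound

Since $\mathbf E(X_k)\le r2^k$, we may assume that $\varepsilon$ is small. Let $(\overline X_k)$ be the recursion with parameter $\lambda_c-\varepsilon$ started from $Y$, and let $\overline G_k$ be its generating function. Then $\overline X_k$ dominates both $X_k$ and $Y$. For $u\in[t/2,t]$, put
$$z_k(u):=\int_0^\infty\mathrm e^{u(x+\lambda_c)}\big[\mathbf P(\overline X_k>x)-\mathbf P(Y>x)\big]\mathrm dx=\frac{\mathrm e^{u\lambda_c}}u\big[\overline G_k(u)-G(u)\big].$$
Subtracting the fixed point equation from (2.3) gives
$$z_{k+1}=(1+U)z_k+p\,z_k^2+q\,\overline G_k^{\,2}-b_k, \tag{3.3}$$
where $p(u):=u\,\mathrm e^{-u\lambda_c}M(u)$, $\ q(u):=\mathrm e^{u\lambda_c}M(u)(\mathrm e^{\varepsilon u}-1)/u$, and
$$b_k(u):=\int_{-\lambda_c}^0\mathrm e^{u(x+\lambda_c)}\big[\mathbf P(\xi+\varepsilon+\overline X_k+\overline X_k'>x)-\mathbf P(\xi+Y+Y'>x)\big]\mathrm dx .$$
All we need to know about $b_k$ is that it is non-decreasing in $u$. On $[t/2,t]$, the functions $p$, $q/\varepsilon$ and $G$ are bounded and Lipschitz, uniformly in $\varepsilon$. For $G$, this holds because $U$ is convex and $U'(t-)=0$.

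Let $s:=\varepsilon^{1/2}$ and $w_k:=z_k(t)-z_k(t-s)$. Then $w_0=0$ and
$$w_k\ge(1-\mathrm e^{-s\lambda_c})z_k(t)\ge c\,s\,z_k(t).$$
Suppose that $w_k\le\delta s^{3/2}$, where $\delta\in(0,1)$ is to be chosen. Then $z_k(t)\le C$, so $\overline G_k(t)\le C$ and $\overline G_k(t)-\overline G_k(t-s)\le Cs$.

Between $t-s$ and $t$, the term $q\overline G_k^{\,2}$ therefore increases by at most $C\varepsilon s=Cs^3$. The term $pz_k^2$ increases by at most
$$Cz_k(t)\,[w_k+sz_k(t)]\le Cz_k(t)\,w_k=Cw_k^2+Cw_kz_k(t-s).$$
Taking the difference of (3.3) at $t$ and at $t-s$, we get
$$w_{k+1}\le w_k-\big[U(t-s)-Cw_k\big]z_k(t-s)+Cs^3 .$$
By (2.5), the bracket is non-negative if $\delta$ is a small enough constant. So $w_{k+1}\le w_k+Cs^3$ as long as $w_k\le\delta s^{3/2}$.

By induction, $w_k\le\delta s^{3/2}$ for all $k\le cs^{-3/2}=c\,\varepsilon^{-3/4}$. For these $k$,
$$\mathbf E(X_k)\le\mathbf E(\overline X_k)\le\mathbf E(Y)+z_k(t)\le C .$$
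For larger $k$, (3.1) follows from the second inequality in (2.2). $\square$

### 3.2 Two estimates for a killed random walk

Let $N\ge1$, and define
$$\mu_N(\mathrm dy):=2\mathrm e^{ty}\,\mathbf P(\xi+Y_N\in\mathrm dy).$$
By (2.4), its mass $m_N$ lies in $[\frac N{N+2},1]$. Let $\mathcal P$ be the kernel on $[0,\infty)$ of the walk with steps $\mu_N$, killed when it becomes negative. Thus $\mathcal P(x,B):=\mu_N(B-x)$ for $B\subset[0,\infty)$.

A scale $h$ is called *admissible* if $h_0\le h\le\eta N^{2/3}$. Here $h_0$ is a large constant and $\eta$ is a small one. The constants of this subsection remain valid if $h_0$ is increased or $\eta$ is decreased. By (2.5) and (2.7), for admissible $h$,
$$c\,h^{-3/2}\le\int\mathrm e^{-sy}\mu_N(\mathrm dy)-1\le C\,h^{-3/2},\qquad s\in\{1/h,\,2/h\}. \tag{3.4}$$

**Lemma 3.2.** *For each admissible $h$, there is an integer $\ell(h)\le Ch^{3/2}$ such that*
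$$\sum_{0\le j<\ell(h)}\mathcal P^j(x,[h/2,h])\ge c\,h^{3/2},\qquad x\in[h,7h].$$

*Proof.* Let $(S_j)$ be a random walk from $0$ with step law $\mu_N/m_N$, and let $\phi(s):=\mathbf E(\mathrm e^{-sS_1})$. The bounds (3.4) also hold for $\phi(s)-1$. We have $m_N^j\ge\mathrm e^{-2}$ for $j\le N$, and $Ch^{3/2}\le N$ if $\eta$ is small. So it suffices to prove the estimate for $x+S_j$, killed below $0$.

Choose $j_1\le Ch^{3/2}$ with $\phi(1/h)^{j_1}\ge2\mathrm e^7$. The Paley–Zygmund inequality, applied to $\mathrm e^{-S_{j_1}/h}$, gives
$$\mathbf P(S_{j_1}\le-7h)\ge\frac{\phi(1/h)^{2j_1}}{4\,\phi(2/h)^{j_1}}\ge c .$$
So with probability at least $c$, the walk $x+S_j$ enters $(-\infty,3h/4]$ by time $j_1$. Its steps are at least $-\lambda_c\ge-h/8$. At the entrance time it is therefore alive and in $[5h/8,3h/4]$.

The martingale $\mathrm e^{-S_j/h}\phi(1/h)^{-j}$ has variance at most $\mathrm e^{C\delta}-1$ for $j\le\delta h^{3/2}$. For these $j$ we also have $1\le\phi(1/h)^j\le\mathrm e^{C\delta}$. If $\delta$ is a small constant, Kolmogorov's maximal inequality yields
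$$\mathbf P\Big(\max_{j\le\delta h^{3/2}}|S_j|\le h/8\Big)\ge\tfrac12 .$$
By the strong Markov property, with conditional probability at least $\frac12$ the walk spends the next $\delta h^{3/2}$ units of time in $[h/2,h]$. $\square$

**Lemma 3.3.** *There is a constant $c_9\in(0,1)$ such that for each admissible $h$,*
$$\sum_{0\le j\le h^{3/2}}\mathcal P^j(x,[c_9h,\,h/c_9])\ge c\,h^{1/2},\qquad x\in[1,2].$$

*Proof.* We first show that
$$\mathcal P^j1(x)\le Cj^{-2/3},\qquad j\ge1,\ x\in[1,2]. \tag{3.5}$$
Undoing the exponential weight gives
$$\mathcal P^j1(x)=2^j\mathrm e^{-tx}\,\mathbf E\big(\mathrm e^{tW_j}\mathbf 1_{\{W_1,\dots,W_j\ge0\}}\big),$$
where $W$ starts at $x$ and has steps distributed as $\xi+Y_N$. This expression increases when $Y_N$ is replaced by $Y$. So it is enough to bound the survival probability of the centred walk with step law $\mu$.

For this walk, let $\theta$ be the first time below $0$, and let $\theta_b$ be the first time above a level $b\ge2$. Optional stopping gives $\mathbf P(\theta_b<\theta)\le(x+\lambda_c)/b$. From any point of $[0,b]$, the next step goes above $b$ with probability at least $\mu((b,\infty))$. Hence
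$$\mu((b,\infty))\,\mathbf E(\theta\wedge\theta_b)\le\mathbf P(\theta_b<\theta),$$
and $\mathbf E(\theta\wedge\theta_b)\le Cb^{1/2}$ by (2.6). Thus $\mathbf P(\theta>j)\le C/b+Cb^{1/2}/j$. Taking $b=2j^{2/3}$ proves (3.5).

Let $\varphi(y):=\mathrm e^{-y/h}-\mathrm e^{-2y/h}$. Since $\varphi$ is negative on $(-\infty,0)$, (3.4) implies $\mathcal P\varphi\ge\varphi-Ch^{-3/2}$ on $[0,\infty)$. Iterating and using (3.5), we get
$$\mathcal P^j\varphi(x)\ge\frac1{2h}-Ch^{-3/2}j^{1/3}\ge\frac1{4h},\qquad j\le\delta h^{3/2},$$
for a small constant $\delta\in(0,1)$.

For $\frac\delta2h^{3/2}\le j\le\delta h^{3/2}$, (3.5) also gives $\mathcal P^j1(x)\le C/h$. We have $\varphi\le1$ everywhere, and $\varphi\le c_9$ outside $[c_9h,h/c_9]$. If $c_9$ is small, it follows that $\mathcal P^j(x,[c_9h,h/c_9])\ge1/(8h)$ for these $j$. Summing over them proves the lemma. $\square$

### 3.3 Lower bound

Let $N\ge1$ be such that
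$$\mathbf E(X_{2N})\le\lambda_c+1. \tag{3.6}$$
Since $\mathbf E(X_k)$ is non-decreasing, (3.2) will follow once we prove that $N\le C\varepsilon^{-3/4}$. We may assume that $N$ exceeds any given constant.

For $x\in\mathbb R$, put
$$\Delta_k(x):=\mathbf P(X_k>x)-\mathbf P(Y_k>x)\ge0,$$
$$J_k(x):=\int_x^\infty\Delta_k(y)\,\mathrm dy=\mathbf E(X_k-x)^+-\mathbf E(Y_k-x)^+ .$$
In (1.2), replace the two copies of $X_k$ by copies of $Y_k$, one at a time. For $x\ge0$, with all variables independent, this gives
$$J_{k+1}(x)\ge\mathbf EJ_k(x-\xi-X_k)+\mathbf EJ_k(x-\xi-Y_k)+\varepsilon\,\mathbf P(\xi>x).$$
Integration by parts shows that $\mathbf EJ_k(y-X_k)-\mathbf EJ_k(y-Y_k)=(\Delta_k*\Delta_k)(y)$. Also, $J_k$ is non-increasing and $Y_N\preceq Y_k$ for $k\ge N$. Consequently, for $k\ge N$ and $x\ge0$,
$$J_{k+1}(x)\ge2\,\mathbf EJ_k(x-\xi-Y_N)+\mathbf E(\Delta_k*\Delta_k)(x-\xi)+\varepsilon\,\mathbf P(\xi>x).$$
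Define two measures on $[0,\infty)$ by
$$\nu_k(\mathrm dx):=\mathrm e^{tx}J_k(x)\,\mathrm dx,\qquad\rho_k(\mathrm dx):=\mathrm e^{tx}\big[\mathbf E(\Delta_k*\Delta_k)(x-\xi)+\varepsilon\,\mathbf P(\xi>x)\big]\mathrm dx .$$
The last inequality implies $\nu_{k+1}\ge\nu_k\mathcal P+\rho_k$. By iteration,
$$\nu_{k+\ell}\ge\nu_k\mathcal P^\ell+\sum_{0\le j<\ell}\rho_{k+\ell-1-j}\mathcal P^j,\qquad k\ge N,\ \ell\ge0. \tag{3.7}$$

The quadratic part of $\rho_k$ will show that, under (3.6), the tail of $X_k$ is not much heavier than that of $Y$ on any admissible scale. The part proportional to $\varepsilon$ will then bound $N$. Let
$$B_k(h):=\int_h^{2h}\mathrm e^{tx}\,\mathbf E(X_k-x)^+\,\mathrm dx .$$
This quantity is non-decreasing in $k$, and $B_k(h)\ge\nu_k([h,2h])$.

**Lemma 3.4.** *Let $h$ be admissible, let $k\ge N$, and put $B':=B_{k+\ell(h)}(h/2)$. Then*
$$B_k(h)\le C\Big(h^{-3/2}+(h^{-3/2}B')^{1/2}+\mathrm e^{-th}B'\Big).$$

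*Proof.* Let
$$\Gamma(x):=\big[\mathbf P(X_k>x)-\mathbf P(Y>x)\big]^+\,\mathbf 1_{[h,3h]}(x),\qquad\omega:=\int\mathrm e^{tx}\,\Gamma(x)\,\mathrm dx .$$
By Fubini's theorem and (2.6),
$$t\,B_k(h)\le\int_h^\infty\mathrm e^{t(y\wedge2h)}\,\mathbf P(X_k>y)\,\mathrm dy\le Ch^{-3/2}+\omega+\mathrm e^{2th}J_k(3h). \tag{3.8}$$

We first bound $\omega$. For every $k'\ge k$ we have $\Delta_{k'}\ge\Gamma$, because $X_k\preceq X_{k'}$ and $Y_{k'}\preceq Y$. So each $\rho_{k'}$ dominates the measure
$$\mathrm e^{tx}\,\mathbf E\big[(\Gamma*\Gamma)(x-\xi)\mathbf 1_{\{0\le\xi\le1\}}\big]\,\mathrm dx .$$
This measure is supported in $[h,7h]$ and has mass at least $c\,\omega^2$. By (3.7) and Lemma 3.2,
$$B'\ge\nu_{k+\ell(h)}([h/2,h])\ge c\,h^{3/2}\omega^2 .$$

We now bound $J_k(3h)$. For $0\le j<\ell(h)$, (3.7) gives
$$B'\ge B_{k+j}(h/2)\ge\nu_k\mathcal P^j([h/2,h]).$$
Averaging over $j$ and applying Lemma 3.2 again, we get
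$$B'\ge c\,\nu_k([3h-1,3h])\ge c\,\mathrm e^{3th}J_k(3h).$$
Inserting both bounds into (3.8) proves the lemma. $\square$

*Proof of (3.2).* Let $h_i:=2^ih_0$, and let $I$ be the largest index for which $h_I$ is admissible. Then $h_I\ge\frac\eta2N^{2/3}$. Define $k_0:=2N$ and $k_i:=k_{i-1}-\ell(h_i)$ for $1\le i\le I$. Since $\sum_{i\le I}\ell(h_i)\le C\eta^{3/2}N$, we have $k_I\ge3N/2$ if $\eta$ is small.

Put $\beta_i:=h_i^{3/2}B_{k_i}(h_i)$. Lemma 3.4 gives
$$\beta_i\le C\big(1+\beta_{i-1}^{1/2}\big)+C\mathrm e^{-th_0}\beta_{i-1},\qquad1\le i\le I,$$
with $C$ independent of $h_0$. Fix $h_0$ so that $C\mathrm e^{-th_0}\le\frac12$. Assumption (3.6) bounds $\beta_0$ by a constant. It follows that
$$\max_{0\le i\le I}\beta_i\le C. \tag{3.9}$$

Now take $h:=c_9h_I$. As $N$ is large, $h$ is admissible and $c_9h\ge h_0$. The interval $[c_9h,h/c_9]=[c_9^2h_I,h_I]$ is covered by a bounded number of intervals $[h_i,2h_i]$ with $i\le I$ and $h_i\ge c\,h_I$. Since $k_I\le k_i$, (3.9) yields
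$$\nu_{k_I}([c_9h,h/c_9])\le C\,h_I^{-3/2}.$$

On the other hand, every $\rho_k$ dominates $c\,\varepsilon$ times Lebesgue measure on $[1,2]$. Apply (3.7) with $k=N$ and $\ell=k_I-N\ge N/2>h^{3/2}$. By Lemma 3.3,
$$\nu_{k_I}([c_9h,h/c_9])\ge c\,\varepsilon\,h_I^{1/2}.$$
Comparing the two bounds gives $\varepsilon\le Ch_I^{-2}\le CN^{-4/3}$. This completes the proof of Theorem 3.1. $\square$

## 4 Proof of Theorems 1.1 and 1.3

By scaling, we take $\sigma=1$, so that $\kappa=\lambda$. We write $\widehat T:=\widehat T_\lambda$ and $\widehat f:=\widehat f_\lambda$. By orthogonality,
$$\|\widehat f-f\|^2=\|\Pi_\varnothing g\|^2+\sum_{v\in\widehat T}\|\Pi_vg\|^2+\sum_{v\notin\widehat T}\|\Pi_vf\|^2. \tag{4.1}$$

### 4.1 Upper bounds

Let $T_0$ attain the minimum defining $K(f)$. Let $\partial T_0$ be the set of the $|T_0|+1$ cells of its partition. For $\lambda'>0$, let $\Xi(\lambda')$ be the sum over $v\in\partial T_0$ of the values (2.1), computed with the weights $\|\Pi_ug\|^2$ and the penalty $\lambda'$.

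At $\lambda_c$, each term has mean at most $\mathbf E(Y)$. Below $\lambda_c$, we use (3.1) and the identity $\sum_{v\in\partial T_0}2^{L-|v|}=2^L$. For $0<\varepsilon\le\lambda_c/4$, this gives
$$\mathbf E\,\Xi(\lambda_c)\le CK(f),\qquad\mathbf E\,\Xi(\lambda_c-2\varepsilon)\le C\big(K(f)+n\,\mathrm e^{-c\varepsilon^{-3/4}}\big). \tag{4.2}$$

**Lemma 4.1.** *Let $\lambda_c/2\le\lambda'<\lambda\le\Lambda$. There exists $C_\Lambda$, depending only on $(r,\Lambda)$, such that for every value of $g$,*
$$|\widehat T|+\|\widehat f-f\|^2\le C_\Lambda\Big(\|\Pi_{T_0}g\|^2+\frac{\Xi(\lambda')}{\lambda-\lambda'}+\frac{K(f)}{(\lambda-\lambda')^2}\Big).$$

*Proof.* The set $R:=\widehat T\setminus T_0$ is a union of subtrees rooted in $\partial T_0$. Therefore
$$\sum_{v\in R}\|\Pi_vg\|^2\le\lambda'|R|+\Xi(\lambda'). \tag{4.3}$$
Recall that $\sum_{v\notin T_0}\|\Pi_vf\|^2\le K(f)$. Comparing $\widehat T$ with the tree $\widehat T\cap T_0$ gives, for any $\delta>0$,
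$$\lambda|R|\le\sum_{v\in R}\|\Pi_vZ\|^2\le(1+\delta)\big[\lambda'|R|+\Xi(\lambda')\big]+(1+\delta^{-1})K(f).$$
Take $\delta:=(\lambda-\lambda')/(2\lambda')$. We obtain the required bound for $|R|$, and hence for $|\widehat T|\le|R|+K(f)$. By (4.3), the bound also holds for the first two terms of (4.1).

Comparing $\widehat T$ with $\widehat T\cup T_0$ gives $\sum_{v\in T_0\setminus\widehat T}\|\Pi_vZ\|^2\le\lambda|T_0|$. So the last term of (4.1) is at most $K(f)+2\lambda|T_0|+2\|\Pi_{T_0}g\|^2$. $\square$

We have $\mathbf E\|\Pi_{T_0}g\|^2\le rK(f)$. Taking $\lambda'=\lambda_c$ in Lemma 4.1 and using (4.2) proves Theorem 1.1(i). Taking $\lambda=\lambda_c-\varepsilon$ and $\lambda'=\lambda_c-2\varepsilon$ proves (1.5), since a factor $1/\varepsilon$ can be absorbed in the exponential. $\square$

**Remark 4.2.** Let $r=1$. The proof of Theorem 1.1(i) applies to any recursive binary partition chosen independently of the noise, in any covariate space, because such a partition is a subtree of the infinite binary tree. So $\lambda_c(1)$ is the sharp threshold for an oracle inequality that holds uniformly over all these partitions.

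### 4.2 Lower bounds

Let $\lambda=\lambda_c-\varepsilon$ with $0<\varepsilon\le\lambda_c/4$. The weights $\alpha_v$ are independent non-central $\chi^2$ variables, each of which dominates $A$ stochastically. Since $\widehat T$ is monotone in the weights, it suffices to prove (1.4) for $f=0$.

Let $N:=\lceil c_7\varepsilon^{-3/4}\rceil$. If $L<N$, then (1.4) is trivial for large $c_3$, so assume $L\ge N$. Let $x$ be the value (2.1) at the root. Keeping all vertices of depth less than $L-N$ shows that
$$x\ge\sum_{|v|=L-N}(x_v-\lambda).$$
The terms of this sum are independent. Their mean is at least $1$ by (3.2), and their variance is at most $4^N\mathbf E(A^2)$. By Chebyshev's inequality, outside an event of probability at most $C8^N2^{-L}$,
$$x\ge2^{L-N-1}\qquad\text{and}\qquad\sum_v\alpha_v^2\le C2^L .$$
By the Cauchy–Schwarz inequality,
$$x^2\le\Big(\sum_{v\in\widehat T}\alpha_v\Big)^2\le|\widehat T|\sum_v\alpha_v^2 .$$
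So $|\widehat T|\ge c\,4^{-N}2^L$ outside that event. This proves (1.4), and with it Theorem 1.3.

Now fix $0<\lambda<\lambda_c$. By (1.4) and monotonicity in $\lambda$, there is $\delta=\delta(r,\lambda)>0$ such that $|\widehat T|\ge\delta n$ with probability at least $1-1/(\delta n)$, for all $f$. Choose $b>0$ with $\mathbf P(A<b)\le\delta/4$. With probability $1-O(1/n)$, at most $\delta n/2$ vertices satisfy $\|\Pi_vg\|^2<b$. On the intersection of these two events, (4.1) gives $\|\widehat f-f\|^2\ge b\delta n/2$. This proves Theorem 1.1(ii). $\square$

### 4.3 Proof of Corollary 1.4

(i) Fix $\varepsilon\in(0,\lambda_c/4]$ with $c_3\mathrm e^{-c_4\varepsilon^{-3/4}}\le\tau/4$. By (1.5) and Markov's inequality, $\mathbf P(\widehat\kappa(\tau n)\le\lambda_c-\varepsilon)\ge\frac12$ for large $n$.

(ii) First take $\varepsilon=c_5(\log n)^{-4/3}$, with $c_5$ so small that $n\,\mathrm e^{-c_4\varepsilon^{-3/4}}\le1$. By (1.5), $\mathbf E|\widehat T_{\lambda_c-\varepsilon}|=o(n^a)$. So $\widehat\kappa(n^a)\le\lambda_c-\varepsilon$ with probability tending to $1$.

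Next take $\varepsilon=c_6(\log n)^{-4/3}$, with $c_6$ so large that $\mathrm e^{c_3\varepsilon^{-3/4}}\le n^{(1-a)/2}$. By (1.4), $|\widehat T_{\lambda_c-\varepsilon}|>n^a$ with probability tending to $1$. On this event, monotonicity gives $\widehat\kappa(n^a)\ge\lambda_c-\varepsilon$.

In particular, $2\widehat\kappa(n^a)\in[\frac32\lambda_c,2\lambda_c]$ with probability tending to $1$. Lemma 4.1 with $\lambda'=\lambda_c$ bounds the loss, simultaneously for all penalties in this interval, by one random variable of mean at most $CK(f)$. The last assertion follows. $\square$

## 5 Proof of Theorem 1.2

We construct the critical fixed point explicitly. Let $r=2$ and $\beta:=\lambda/2$. After dividing all variables by $2$, the fixed point equation becomes
$$X\overset{\rm law}{=}(E-\beta+X+X')^+, \tag{5.1}$$
where $E$ is exponential with mean $1$. In this section, $t$ is a complex variable, and $M$, $G$ and $U$ refer to (5.1). Thus $1/M(t)=(1-t)\mathrm e^{\beta t}$.

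**Choice of $z$.** Let $\varpi(\mathrm dy):=\mathrm dy/(\pi\sqrt{1-y^2})$ on $(-1,1)$. For $z>0$, define the entire functions
$$v(\zeta):=(1-\zeta)\,\mathrm e^{z\zeta},\qquad R(\zeta):=-\int\frac{v(\zeta)-v(y)}{\zeta-y}\,\varpi(\mathrm dy).$$
We have
$$\int\frac{\mathrm e^{z(1+y)}-1}{1+y}\,\varpi(\mathrm dy)=z\,\mathrm e^z\,[I_0(z)-I_1(z)],$$
because both sides vanish at $z=0$ and have derivative $\mathrm e^zI_0(z)$. Since $v(y)-v(-1)=2(\mathrm e^{zy}-\mathrm e^{-z})-(1+y)\mathrm e^{zy}$, it follows that
$$R(-1)=I_0(z)-2z\,[I_0(z)-I_1(z)].$$

As a function of $z$, the product $\mathrm e^zR(-1)$ has derivative $-\mathrm e^z[I_0(z)-I_1(z)]<0$. It equals $1$ at $z=0$ and is negative at $z=1$. So it has a unique positive zero $z$, and $z<1$. We fix this value, so that $R(-1)=0$.

On $[-1,1]$, we have $v''(y)=z\mathrm e^{zy}[z(1-y)-2]<0$. The divided differences of $v$ are therefore decreasing, and $R$ is increasing. Hence $R>0$ on $(-1,1]$.

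**Construction of the law.** Assume $\lambda>4z$, and put $b:=1-2z/\beta\in(0,1)$. The map $t\mapsto\zeta:=1-\beta(1-t)/z$ sends $[b,1]$ onto $[-1,1]$. With $\chi:=(z/\beta)\mathrm e^{\beta-z}$, we have $1/M(t)=\chi\,v(\zeta)$. For $t\notin[b,1]$, define
$$G(t):=\frac\chi2\sqrt{\zeta^2-1}\int\frac{v(y)}{\zeta-y}\,\varpi(\mathrm dy)=\frac\chi2\Big[v(\zeta)+\sqrt{\zeta^2-1}\,R(\zeta)\Big]. \tag{5.2}$$
The square root is the branch equivalent to $\zeta$ at infinity. The second equality uses $\int(\zeta-y)^{-1}\varpi(\mathrm dy)=(\zeta^2-1)^{-1/2}$.

The function $G$ is bounded, and it has a limit $p>0$ at infinity. Its boundary values $G_\pm$ from above and below on $(b,1)$ satisfy
$$G_++G_-=1/M,\qquad G_+-G_-=2\pi\mathrm i\,\varrho,\qquad\text{where }\ \varrho:=\frac\chi{2\pi}\sqrt{1-\zeta^2}\,R(\zeta)>0 .$$
By Cauchy's formula, $G(t)=p+\int_b^1\varrho(u)(u-t)^{-1}\,\mathrm du$. So $G$ is the generating function of a positive measure. This measure has an atom $p$ at $0$ and density $\int_b^1\mathrm e^{-ux}\varrho(u)\,\mathrm du$ on $(0,\infty)$.

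Its total mass $G(0)$ is the left-hand side of (1.3). This mass is continuous in $\lambda$. It tends to $\frac12$ as $\lambda\downarrow4z$, by (5.2), and to infinity as $\lambda\to\infty$. Hence (1.3) has a solution. Fix any solution $\lambda$, and let $X$ have generating function $G$.

**Identification.** The generating function of $E+X+X'$ is $H(t):=G(t)^2/(1-t)$. It is analytic off $[b,1]$ and vanishes at infinity. It is bounded, because $G(t)=O(|1-t|^{1/2})$ near $1$. Its jump at $u\in(b,1)$ is
$$\frac{(G_+-G_-)(G_++G_-)}{1-u}=2\pi\mathrm i\,\varrho(u)\,\mathrm e^{\beta u}.$$
By Cauchy's formula again, $E+X+X'$ has density $\int_b^1\mathrm e^{-u(y-\beta)}\varrho(u)\,\mathrm du$ at $y>0$. So the two sides of (5.1) have the same density on $(0,\infty)$. Both are probability laws on $[0,\infty)$, so they are equal, and $X$ is a fixed point.

The abscissa of convergence of $G$ is $b$. By (5.2) and $R(-1)=0$,
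$$U(t)=\frac{\sqrt{\zeta^2-1}\,R(\zeta)}{v(\zeta)}=O\big((b-t)^{3/2}\big),\qquad t\uparrow b .$$
By Proposition 2.2, this forces $\lambda=\lambda_c(2)$. In particular, the solution of (1.3) is unique. $\square$
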